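\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title{Shrinking Targets at Infinity in Rank One Homogeneous Spaces: a Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a non-uniform lattice in a simple Lie group $G$ of real rank one. We give a short computation of the Hausdorff dimension of the set of points in $G/\Gamma$ that fail to be Diophantine of type $\gamma$. It proves Zheng's formula for all parameters for which that formula is true. When there are two positive roots and $\gamma$ exceeds an explicit threshold, the formula is false, and the same argument gives the correct value.
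\end{abstract}

\section{Introduction and main results}\label{intro}

\subsection{Introduction}

By the theorem of Jarn\'ik and Besicovitch, the real numbers $x$ for which $|x-m/n|<n^{-\tau}$ has infinitely many solutions form a set of Hausdorff dimension $2/\tau$, for every $\tau\geq2$. Dynamically, these numbers describe the geodesics on the modular surface whose excursions into the cusp have depth proportional to the elapsed time. This is a shrinking target problem in the sense of Hill and Velani \cite{HV}, with the target at infinity.

Meli\'an and Pestana \cite{MP} solved this problem for real hyperbolic manifolds of finite volume. For the other rank one spaces one has to choose a metric. For the Carnot--Carath\'eodory metric on the boundary the flow is conformal, and we refer to Ghosh and Nandi \cite{GN} for the resulting Jarn\'ik--Besicovitch theorem. For a Riemannian metric on $G/\Gamma$ there are two rates of expansion. This is the case studied by Zheng \cite{Z19}, who states a dimension formula for every rank one group and every non-uniform lattice. His argument introduces rational points, counts them, relates cusp excursions to approximation by them, and builds a Cantor set. The method is carried over to arithmetic quotients of semisimple groups in \cite{Z23}.

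In this paper we give a shorter proof, which uses none of these steps and treats all rank one groups together. We also find that \emph{the main theorem of \cite{Z19} is false in part of its stated range}. We prove it in the rest of the range, and we determine the dimension in the part where it fails.

The upper bound needs only the volume of a cusp. For the lower bound we take a probability density supported deep in a cusp and pull it back by the flow. The resulting measures equidistribute, and it suffices to bound the probability that two independent samples are close to each other. Pairs that come from the same horoball are controlled by the volume of a box. Pairs that come from different horoballs are controlled by an estimate for the time that a closed horosphere spends deep in the cusp (Proposition \ref{key}). We obtain this estimate by exchanging the roles of the two horoballs and packing unit balls.

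Several ingredients are borrowed. The passage from equidistributing measures of bounded energy to the dimension of a limsup set is due to Persson and Reeve \cite{PR}. Our Lemma \ref{energy} is a variant of the form of this principle in \cite[Lemma 1.4]{EJJ}, and we include its proof. Counting by disjointness of horoballs goes back to Sullivan \cite{S}, and deducing equidistribution from mixing by thickening is Margulis' argument (see \cite{EM}). Our densities are incomplete Eisenstein series. Their second moments were applied to cusp excursions in \cite{KMo,Y}, where they are estimated by spectral methods.

\subsection{Main results}

Let $G$ be a connected linear simple Lie group of real rank one, $\Gamma$ a non-uniform lattice, and $X=G/\Gamma$. A norm on $\mathfrak g=\Lie(G)$ gives a right-invariant distance on $G$ and a distance on $X$. We denote both by $d$, and $\dim_H$ refers to $d$. Let $A=\{a_t\}$ be a nontrivial $\mathbb R$-diagonalizable one-parameter subgroup, so that
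$$\mathfrak g=\mathfrak g_{-2\alpha}\oplus\mathfrak g_{-\alpha}\oplus\mathfrak g_0\oplus\mathfrak g_\alpha\oplus\mathfrak g_{2\alpha},\qquad \Ad a_t=e^{j\alpha t}\ \text{ on }\mathfrak g_{j\alpha},$$
with $\alpha>0$ and $\mathfrak g_\alpha\neq0$. Put
$$m_1=\dim\mathfrak g_\alpha,\qquad m_2=\dim\mathfrak g_{2\alpha},\qquad Q=m_1+2m_2.$$
Let $\beta$ be the largest root: $\beta=\alpha$ if $m_2=0$, and $\beta=2\alpha$ otherwise.

\begin{definition}[\cite{Z19}]
For $x\in X$ put $\eta(x)=\inf\{d(g,e):g\in\Stab(x),\ g\neq e\}$. The set of Diophantine points of type $\gamma$ is
$$S_\gamma=\Big\{x\in X:\inf_{t>0}e^{\gamma t}\eta(a_tx)>0\Big\},$$
and $S_\gamma^c$ is its complement.
\end{definition}

\begin{theorem}[Main theorem]\label{main}
For every nonempty open set $U\subset X$ and every $0\leq\gamma<\beta$,
$$\dim_H(S_\gamma^c\cap U)=\dim G-c(\gamma/\beta),\qquad\text{where }\ c(\theta)=\max\Big\{\frac{Q\theta}2,\ Q\theta-m_2\Big\}.$$
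\end{theorem}

Write $d_0=\dim\mathfrak g_{-2\alpha}+\dim\mathfrak g_{-\alpha}+\dim\mathfrak g_0$ and $\gamma_*=4\alpha m_2/Q$. Then the dimension equals
\begin{align}
&d_0+\frac{\alpha-\gamma}{\alpha}\,m_1&&\text{if }m_2=0,\label{f1}\\
&d_0+\frac{4\alpha-\gamma}{4\alpha}\,m_1+\frac{2\alpha-\gamma}{2\alpha}\,m_2&&\text{if }m_2>0\text{ and }0\leq\gamma\leq\gamma_*,\label{f2}\\
&d_0+\frac{2\alpha-\gamma}{2\alpha}\,(m_1+2m_2)&&\text{if }m_2>0\text{ and }\gamma_*<\gamma<2\alpha.\label{f3}
\end{align}

\begin{remark}
Theorem 1.1 of \cite{Z19} asserts (\ref{f1}), and it asserts (\ref{f2}) for all $\gamma<2\alpha$. The interval $(\gamma_*,2\alpha)$ is never empty, and on it (\ref{f3}) is strictly smaller than (\ref{f2}). For example, if $G=\mathrm{SU}(2,1)$ and $\gamma=3\alpha/2$, the dimension is $6$ rather than $13/2$. The disproof uses only the upper bound in section \ref{upper}. The rank one case of \cite{Z23}, which recovers the same formula, needs the same correction.

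The discrepancy can also be seen directly. Theorem 1.3 of \cite{Z19} deduces from (\ref{f2}) that the points of the Heisenberg group of dimension $2n-1$ which are not Diophantine of type $\tau$ have Riemannian dimension $n-1+n/\tau$. Apart from the rational points, each such point lies within Cygan distance $H(r)^{-\tau}$ of infinitely many rational points $r$, where $H(r)$ is the height. A bounded set contains $O(H^{2n+2})$ rational points of height at most $H$, and a small Cygan ball of radius $\rho$ has Riemannian diameter $O(\rho)$. So the dimension is at most $(2n+2)/\tau$, which tends to $0$ as $\tau\to\infty$.
\end{remark}

\begin{remark}
The error enters through the estimate for tree-like sets quoted as \cite[Theorem 2.1]{Z19}. There the density of generation $j+1$ inside generation $j$ is compared with the diameter $d_{j+1}$, whereas McMullen's inequality \cite{M} has $d_j$. The quoted form fails when the pieces cluster. For instance, inside each interval of length $d_j$ choose one subinterval of length $d_j^{\,j+2}$, and fill at least half of it with disjoint intervals of length $d_{j+1}$. The limit set has dimension $0$, but the quoted bound gives $1$ if $d_j$ decreases fast enough. Our estimate for close pairs is what rules out such clustering.
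\end{remark}

\begin{remark}
With $\lambda=Q(1-\gamma/\beta)$, the dimension is $d_0+\min\{\lambda,(\lambda+m_1)/2\}$. The second summand is the largest Riemannian dimension that the comparison theorem of Balogh, Tyson and Warhurst \cite{BTW} allows for a set of Carnot--Carath\'eodory dimension $\lambda$. We do not use this fact.
\end{remark}

The proof also allows a different rate in each cusp. Let $Y_1,\dots,Y_r$ be disjoint neighborhoods of the cusps of $X$.

\begin{definition}[\cite{Z19}]
A point $x$ belongs to $S_{\gamma_1,\dots,\gamma_r}$ if there is $C>0$ such that $\eta(a_tx)\geq Ce^{-\gamma_it}$ whenever $t>0$ and $a_tx\in Y_i$.
\end{definition}

\begin{theorem}\label{cusps}
For every nonempty open set $U\subset X$ and all $\gamma_1,\dots,\gamma_r\in[0,\beta)$,
$$\dim_H(S^c_{\gamma_1,\dots,\gamma_r}\cap U)=\dim G-c\big(\min_i\gamma_i/\beta\big).$$
\end{theorem}

Section \ref{pre} collects the standard facts that we use. In section \ref{red} we reduce the lower bound to Theorem \ref{dens}, on the existence of suitable densities. Section \ref{count} contains the estimate for horospheres, and Theorem \ref{dens} is proved in section \ref{pf1}. The proofs of Theorems \ref{main} and \ref{cusps} are completed in section \ref{pf2}.

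\section{Notation and prerequisites}\label{pre}

We write $a\ll b$ if $a\leq Cb$, where $C$ may depend on $G$, $\Gamma$ and the objects fixed in the argument, but not on variables such as $t,h,\delta$. The word ``bounded'' is used with the same uniformity. Rescaling time does not change $\gamma/\beta$, so we assume that $\alpha=1$. Thus $\beta\in\{1,2\}$.

Let $N_\pm=\exp(\mathfrak g_{\pm1}\oplus\mathfrak g_{\pm2})$. Let $G=KAN_-$ be an Iwasawa decomposition, with $\Lie(A)$ orthogonal to $\Lie(K)$ for the Killing form, and let $M$ be the centralizer of $A$ in $K$. Put
$$L=MN_-,\qquad P=AL.$$
The group $A$ normalizes $L$, and the product map $N_+\times A\times L\to G$ is a diffeomorphism onto an open set of full measure. For $t\geq0$, the elements $a_tpa_{-t}$ are bounded if $p$ is bounded in $P$, and the elements $a_{-t}\omega a_t$ are bounded if $\omega$ is bounded in $N_+A$.

The choice of norm on $\mathfrak g$ affects neither $S_\gamma$ nor $\dim_H$. We take a $K$-invariant Euclidean norm for which the root spaces are orthogonal, so that $\|\Ad a_t\|=e^{\beta|t|}$. Conjugation by $g$ is $\|\Ad g\|$-Lipschitz on $G$. Hence
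\begin{equation}\label{lip}
\|\Ad g^{-1}\|^{-1}\,\eta(x)\leq\eta(gx)\leq\|\Ad g\|\,\eta(x),
\end{equation}
and in particular the positive function $\eta$ is continuous.

Let $B(\delta)$ be the open ball of radius $\delta$ about $e$ in $G$. The ball of radius $\delta$ about $x\in X$ is $B(\delta)x$. By the inverse function theorem, there is $\delta_0\in(0,1)$ such that the elements of $B(\delta_0)$ have coordinates
$$g=\exp(v_2)\exp(v_1)\exp(w),\qquad v_i\in\mathfrak g_i,\quad w\in\Lie(P),\quad \|v_1\|,\|v_2\|,\|w\|\ll d(g,e),$$
in which Haar measure is comparable to Lebesgue measure. For $t\geq0$,
\begin{equation}\label{coord}
a_tga_{-t}=\exp(e^{2t}v_2)\exp(e^tv_1)\,p_t\qquad\text{with $p_t$ bounded in $P$.}
\end{equation}

Define the height $b:G\to\mathbb R$ by $b(ka_sl)=s$ for $k\in K$ and $l\in L$. Give the symmetric space $K\backslash G$ the invariant metric for which $s\mapsto Ka_s$ has unit speed. Then $b$ descends to a Busemann function on $K\backslash G$, and so it is $1$-Lipschitz. In particular,
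\begin{equation}\label{bus}
|b(a_ug)-b(g)|\leq|u|.
\end{equation}
The volume density of $K\backslash G$ in polar coordinates is $(\sinh\rho)^{m_1}(\sinh2\rho)^{m_2}$ up to a constant, so a ball of radius $\rho$ has volume $\ll e^{Q\rho}$.

We use the following form of the reduction theory of Garland and Raghunathan. It is obtained from the usual statement about Siegel sets by multiplying each cusp representative on the left by $a_s$, with $s$ large.

\begin{theorem}[\cite{GR}]\label{GR}
There is a nonempty finite set $\Sigma\subset G$, with one element for each cusp, such that:
\begin{enumerate}
\item For $\sigma\in\Sigma$, the group $\sigma\Gamma\sigma^{-1}\cap N_-$ is a cocompact lattice in $N_-$.
\item The sets $\{g\sigma\Gamma:b(g)\geq0\}$, $\sigma\in\Sigma$, cover the complement of a compact subset of $X$. The sets $\{g\sigma\Gamma:b(g)\geq h\}$, $h\geq0$, form a basis of neighborhoods of the cusp of $\sigma$.
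\item If $\sigma\in\Sigma$, $\xi\in\sigma\Gamma\sigma^{-1}$, $b(g)\geq0$ and $b(g\xi)\geq0$, then $\xi\in L$.
\end{enumerate}
\end{theorem}

Let $\mu$ be the invariant probability measure on $X$, and normalize Haar measure on $G$ to induce $\mu$. For $\sigma\in\Sigma$, the group $\Lambda=\sigma\Gamma\sigma^{-1}\cap L$ is a cocompact lattice in $L$. Let $dl$ be the invariant probability measure on $L/\Lambda$. The standard formulas for Haar measure \cite[Chapter VIII]{K} give, for suitably normalized $dk$ and $dn$,
\begin{equation}\label{haar}
\int_{G/\Lambda}\Phi=\int_K\int_{\mathbb R}\int_{L/\Lambda}\Phi(ka_sl)\,e^{-Qs}\,dl\,ds\,dk=\int_{N_+}\int_{\mathbb R}\int_{L/\Lambda}\Phi(na_sl)\,e^{-Qs}\,dl\,ds\,dn.
\end{equation}
In particular,
\begin{equation}\label{cuspvol}
\vol\{g\Lambda\in G/\Lambda:b(g)\geq h\}\ll e^{-Qh}.
\end{equation}

We need three further classical facts.
\begin{itemize}
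\item The flow is mixing \cite{HM}: $\int\psi(x)f(a_tx)\,d\mu\to\int\psi\,d\mu\int f\,d\mu$ as $t\to\infty$, for $\psi,f\in L^2(X)$.
\item Every lattice in $N_-$ contains an element $\exp z$ with $0\neq z\in\mathfrak g_{-\beta}$. This is obvious if $m_2=0$. Otherwise $[N_-,N_-]=\exp\mathfrak g_{-2}$, and a lattice in $N_-$ meets the commutator subgroup in a lattice \cite[Chapter II]{R}.
\item If a compact set carries a nonzero finite measure $\nu$ with $\iint d(x,y)^{-\lambda}d\nu\,d\nu<\infty$, then its Hausdorff dimension is at least $\lambda$ \cite[Chapter 8]{Ma}.
\end{itemize}

\section{Reductions}\label{red}

The lower bound will follow by combining the next theorem with Lemma \ref{energy}.

\begin{theorem}\label{dens}
Fix $\sigma\in\Sigma$ and $0<\theta<1$. There are functions $F_t\in C_c(X)$, $t\geq0$, with $F_t\geq0$ and $\int F_t\,d\mu=1$, which have the following properties.
\begin{enumerate}
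\item If $x\in\supp F_t$, then $a_tx\in\{g\sigma\Gamma:b(g)\geq\theta t\}$ and $\eta(a_tx)\ll e^{-\beta\theta t}$.
\item For every $\psi\in C_c(X)$, we have $\int\psi F_t\,d\mu\to\int\psi\,d\mu$ as $t\to\infty$.
\item With $D=\dim G-c(\theta)$, we have for all $t\geq0$ and $\delta>0$
$$\iint_{d(x,y)<\delta}F_t(x)F_t(y)\,d\mu(x)\,d\mu(y)\ll\delta^{D}.$$
\end{enumerate}
\end{theorem}

\begin{lemma}[cf.\ \cite{PR,EJJ}]\label{energy}
Let $F_j\geq0$, $j\in\mathbb N$, be continuous functions on $X$ with properties 2 and 3 above, for some $0<D\leq\dim G$. Then for every nonempty open set $U$,
$$\dim_H\Big(U\cap\limsup_{j\to\infty}\,\supp F_j\Big)\geq D.$$
\end{lemma}

\begin{proof}
Fix $0<\lambda<D$. For nonnegative $\psi\in C_c(X)$ put
$$I(\psi)=\iint d(x,y)^{-\lambda}\psi(x)\psi(y)\,d\mu(x)\,d\mu(y),$$
which is finite because $\lambda<\dim G$. We claim that
\begin{equation}\label{usc}
\limsup_{j\to\infty}I(\psi F_j)\leq I(\psi).
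\end{equation}
Indeed, $d^{-\lambda}\leq\min\{d^{-\lambda},\delta^{-\lambda}\}+d^{-\lambda}\mathbf 1_{d<\delta}$. The first kernel is continuous, and $\psi F_j\mu\to\psi\mu$ weakly on the compact set $\supp\psi$. So its contribution to $I(\psi F_j)$ has a limit, which is at most $I(\psi)$. By property 3, the contribution of the second kernel is
$$\ll\|\psi\|_\infty^2\sum_{i\geq0}(2^{-i}\delta)^{D-\lambda}\ll\|\psi\|_\infty^2\,\delta^{D-\lambda}$$
uniformly in $j$. Letting $\delta\to0$ proves (\ref{usc}).

Choose a nonnegative $\psi_0\in C_c(U)$ with $1<\int\psi_0\,d\mu<2$, and a number $E>I(\psi_0)$. By property 2 and (\ref{usc}), we can choose $j_1<j_2<\cdots$ successively so that the functions $\psi_i=\psi_{i-1}F_{j_i}$ satisfy
$$1<\int\psi_i\,d\mu<2,\qquad I(\psi_i)<E.$$
The measures $\psi_i\mu$ have decreasing compact supports. Let $\nu$ be a weak limit of a subsequence. It has mass at least $1$ and is supported in $U\cap\bigcap_i\supp F_{j_i}$. The integral of $\min\{d^{-\lambda},\delta^{-\lambda}\}$ against $\nu\times\nu$ is at most $E$ for every $\delta$, so $\iint d^{-\lambda}d\nu\,d\nu\leq E$. Thus $\dim_H\supp\nu\geq\lambda$, and we let $\lambda\to D$.
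\end{proof}

The map $g\Gamma\mapsto g\sigma^{-1}(\sigma\Gamma\sigma^{-1})$ is a $G$-equivariant isometry from $X$ onto $G/\sigma\Gamma\sigma^{-1}$. In proving Theorem \ref{dens} we may therefore assume that $\sigma=e$. We do so in sections \ref{count} and \ref{pf1}, where $\Lambda=\Gamma\cap L$. We will repeatedly use the unfolding identity
\begin{equation}\label{unfold}
\int_{G/\Lambda}\Phi=\int_X\ \sum_{\xi\Lambda\in\Gamma/\Lambda}\Phi(g\xi)\,d\mu(g\Gamma).
\end{equation}

\section{Counting horoballs}\label{count}

By part 3 of Theorem \ref{GR}, the horoballs
$$H_\xi=\{Kg:b(g\xi)\geq0\}\subset K\backslash G,\qquad \xi\Lambda\in\Gamma/\Lambda,$$
are pairwise disjoint. For $s\in\mathbb R$ and $g\in G$ put
$$R_s(g)=\#\{\xi\Lambda\in\Gamma/\Lambda:\ \xi\notin\Lambda,\ b(g\xi)\geq s\}.$$
This function is left $K$-invariant and right $\Lambda$-invariant.

\begin{lemma}\label{pack}
For all $s\leq0$ and $g\in G$, we have $R_s(g)\ll e^{-Qs}$.
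\end{lemma}

\begin{proof}
Suppose that $g\xi=ka_ul$ with $u\geq s$, and put $u'=\max\{u,1\}$. The point $Ka_{u'}l\xi^{-1}$ is at distance $u'-u\leq1-s$ from $Kg$. The unit ball about it lies in $H_\xi$, because $b$ is $1$-Lipschitz. We obtain in this way $R_s(g)$ disjoint unit balls inside a ball of radius $2-s$, whose volume is $\ll e^{-Qs}$.
\end{proof}

\begin{proposition}\label{key}
For all $h\geq0$ and $g\in G$,
$$\int_{L/\Lambda}R_h(gl)\,dl\ll e^{-Qh}.$$
\end{proposition}

\begin{proof}
By the invariance of $R_h$ and $dl$, we may assume that $g=a_s$. If $s\geq0$, the integrand vanishes by disjointness of the horoballs. Let $s<0$. By (\ref{unfold}),
\begin{equation}\label{sym}
\int_{G/\Lambda}\mathbf 1_{b\geq s}\,R_{h-1}=\int_{G/\Lambda}\mathbf 1_{b\geq h-1}\,R_s.
\end{equation}
Indeed, each side is the integral over $y\Gamma\in X$ of the number of ordered pairs of distinct cosets $(\xi\Lambda,\xi'\Lambda)$ with $b(y\xi)\geq s$ and $b(y\xi')\geq h-1$.

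By Lemma \ref{pack} and (\ref{cuspvol}), the right side of (\ref{sym}) is $\ll e^{-Qs}e^{-Qh}$. By (\ref{bus}), we have $R_{h-1}(ka_ul)\geq R_h(a_sl)$ for $s\leq u\leq s+1$. So by (\ref{haar}) the left side is $\gg e^{-Qs}\int_{L/\Lambda}R_h(a_sl)\,dl$. Dividing by $e^{-Qs}$ gives the proposition.
\end{proof}

\section{Proof of Theorem \ref{dens}}\label{pf1}

Let $\Omega$ be a compact neighborhood of $a_1$ in $N_+A$ on which $b\geq0$. Take a nonzero continuous function $\varphi\geq0$ on $N_+A$ supported in $\Omega$. Extend it to $G$ by $\varphi(\omega l)=\varphi(\omega)$ on $N_+AL$ and by zero elsewhere, and normalize it so that $\int_{G/\Lambda}\varphi=1$. For $h\geq0$ define
$$\varphi_h(g)=e^{Qh}\varphi(ga_{-h}),\qquad f_h(g\Gamma)=\sum_{\xi\Lambda\in\Gamma/\Lambda}\varphi_h(g\xi).$$
The function $\varphi_h$ is continuous, right $L$-invariant and supported in $\Omega a_hL$. It satisfies
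\begin{equation}\label{size}
\varphi_h\ll e^{Qh}\mathbf 1_{b\geq h},
\end{equation}
and $\int_{G/\Lambda}\varphi_h=1$ by (\ref{haar}). As $L/\Lambda$ is compact, $f_h$ belongs to $C_c(X)$. It is supported in $\Omega a_hL\Gamma$ and has integral $1$.

\begin{lemma}\label{corr}
For all $h\geq0$ and $g\in G$,
$$\int_Xf_h(x)f_h(gx)\,d\mu(x)\ll1+e^{Qh}\,\mathbf 1_{\Omega L\Omega^{-1}}(g).$$
\end{lemma}

\begin{proof}
Unfold the first factor, and in the second factor separate the trivial coset from the others. By (\ref{size}),
$$\int_Xf_h(x)f_h(gx)\,d\mu(x)\ll\int_{G/\Lambda}\varphi_h(y)\varphi_h(gy)\,dy+e^{Qh}\int_{G/\Lambda}\varphi_h(y)R_h(gy)\,dy.$$
The first integral on the right is $\ll e^{Qh}$. It vanishes unless $y$ and $gy$ both lie in $\Omega a_hL$ for some $y$, which forces $g\in\Omega L\Omega^{-1}$. In the second integral use (\ref{haar}) and integrate over $L/\Lambda$ first. Since $\varphi_h$ is right $L$-invariant with integral $1$, Proposition \ref{key} shows that this integral is $\ll e^{-Qh}$.
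\end{proof}

\begin{proof}[Proof of Theorem \ref{dens}]
We take $F_t(x)=f_{\theta t}(a_tx)$.

\medskip
\noindent\emph{Property 1.} If $x\in\supp F_t$, then $a_tx=g\Gamma$ with $g=\omega a_{\theta t}l$, $\omega\in\Omega$ and $l\in L$. Thus $b(g)\geq\theta t$. Fix $0\neq z\in\mathfrak g_{-\beta}$ with $\exp z\in\Gamma$. The group $N_-$ fixes $\mathfrak g_{-\beta}$ pointwise, and $M$ acts on it isometrically. Hence $\|\Ad(g)z\|\ll e^{-\beta\theta t}$. Since $\exp(\Ad(g)z)$ is a nontrivial element of $\Stab(a_tx)$, we get $\eta(a_tx)\ll e^{-\beta\theta t}$.

\medskip
\noindent\emph{Property 2.} Put $J(t,h)=\int\psi(x)f_h(a_tx)\,d\mu(x)$. By (\ref{unfold}) and the second formula in (\ref{haar}),
$$J(t,h)=\int_{N_+}\int_{\mathbb R}\int_{L/\Lambda}\psi\big((a_{-t}na_t)\,a_{s-(t-h)}\,l\Gamma\big)\,\varphi(na_s)\,e^{-Qs}\,dl\,ds\,dn.$$
Let $T=(1-\theta)t$. The formulas for $J(t,\theta t)$ and $J(T,0)$ differ only in the factors $a_{-t}na_t$ and $a_{-T}na_T$. As $t\to\infty$, both factors tend to $e$, uniformly for $na_s\in\Omega$. Since $\psi$ is uniformly continuous, $J(t,\theta t)-J(T,0)\to0$. Finally $J(T,0)\to\int\psi\,d\mu$ by mixing.

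\medskip
\noindent\emph{Property 3.} We may assume that $\delta\leq\delta_0$, because $\int F_t\,d\mu=1$. The map $g\mapsto gx$ sends $B(\delta)$ onto the ball of radius $\delta$ about $x$ and locally preserves measure. So the double integral is at most
\begin{align}
\int_{B(\delta)}\int_XF_t(x)F_t(gx)\,d\mu(x)\,dg&=\int_{B(\delta)}\int_Xf_{\theta t}(x)f_{\theta t}(a_tga_{-t}x)\,d\mu(x)\,dg\nonumber\\
&\ll\delta^{\dim G}+e^{Q\theta t}\vol(W)\label{pairs}
\end{align}
by Lemma \ref{corr}, where $W=\{g\in B(\delta):a_tga_{-t}\in\Omega L\Omega^{-1}\}$.

Let $g\in W$, and write $a_tga_{-t}=\omega l\omega'$ with $\omega\in\Omega$, $l\in L$ and $\omega'\in\Omega^{-1}$. The elements $g$, $a_{-t}\omega a_t$ and $a_{-t}\omega'a_t$ are bounded. Hence so is $l'=a_{-t}la_t\in L$, and therefore so is $l=a_tl'a_{-t}$. Thus $a_tga_{-t}$ is bounded. By (\ref{coord}), the element $\exp(e^{2t}v_2+e^tv_1)$ of $N_+$ is bounded, so $\|v_1\|\ll e^{-t}$ and $\|v_2\|\ll e^{-2t}$. It follows that
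$$\vol(W)\ll\delta^{\dim G}\min\{1,e^{-t}/\delta\}^{m_1}\min\{1,e^{-2t}/\delta\}^{m_2}\leq\delta^{\dim G}(e^{-t}/\delta)^{q_1}(e^{-2t}/\delta)^{q_2}$$
for any real numbers $q_i\in[0,m_i]$. Choose
$$q_2=\min\{Q\theta/2,\ m_2\},\qquad q_1=Q\theta-2q_2\in[0,m_1].$$
Then $q_1+2q_2=Q\theta$ and $q_1+q_2=c(\theta)$. Hence $e^{Q\theta t}\vol(W)\ll\delta^{\dim G-c(\theta)}$, and property 3 follows from (\ref{pairs}).
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{cusps}}\label{pf2}

\subsection{The upper bound}\label{upper}

\begin{lemma}\label{thin}
For all $\epsilon>0$, we have $\mu\{x:\eta(x)\leq\epsilon\}\ll\epsilon^{Q/\beta}$.
\end{lemma}

\begin{proof}
We may assume that $\epsilon$ is small. By Theorem \ref{GR}, a point with $\eta(x)\leq\epsilon$ then has the form $x=ka_sl\sigma\Gamma$ with $s\geq0$ and $\sigma\in\Sigma$. The orbit $L\sigma\Gamma$ is compact, so (\ref{lip}) gives
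$$\epsilon\geq\eta(x)\geq e^{-\beta s}\eta(l\sigma\Gamma)\gg e^{-\beta s}.$$
Thus $e^{-s}\ll\epsilon^{1/\beta}$, and we apply (\ref{cuspvol}) to each cusp.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
Put $\theta=\gamma/\beta$ and
$$E_j=\{x\in X:\eta(a_jx)\leq e^{-\gamma j}\},\qquad j\in\mathbb N.$$
If $x\notin S_\gamma$, then $e^{\gamma t}\eta(a_tx)\to0$ along some sequence of times. By (\ref{lip}), these times tend to infinity and may be rounded to integers. Hence $S_\gamma^c\subset\limsup E_j$.

Fix $i\in\{1,2\}$ and put $\delta_j=e^{-ij}$, with $j$ large. For $g\in B(\delta_j)$, the last two factors of $a_jga_{-j}$ in (\ref{coord}) are bounded, and $\|e^{2j}v_2\|\ll e^{(2-i)j}$. Since $\exp\mathfrak g_2$ is a vector group of dimension $m_2$, the set $a_jB(\delta_j)a_{-j}$ is covered by $\ll e^{(2-i)m_2j}$ left translates of a fixed compact set $V\subset G$. On $Va_jE_j$ we have $\eta\ll e^{-\gamma j}$, by (\ref{lip}). Lemma \ref{thin} and the invariance of $\mu$ now give
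$$\mu\big(B(\delta_j)E_j\big)\ll e^{(2-i)m_2j}\,e^{-Q\theta j}=\delta_j^{\,c_i},\qquad c_1=Q\theta-m_2,\quad c_2=\frac{Q\theta}2.$$

Let $X_0\subset X$ be compact, and take a maximal $2\delta_j$-separated subset of $E_j\cap X_0$. The balls of radius $\delta_j$ about its points are disjoint, lie in $B(\delta_j)E_j$, and each has measure $\gg\delta_j^{\dim G}$. So $E_j\cap X_0$ is covered by $\ll\delta_j^{\,c_i-\dim G}$ balls of radius $2\delta_j$. For $\lambda>\dim G-c_i$ the series $\sum_j\delta_j^{\,\lambda+c_i-\dim G}$ converges, and so $X_0\cap\limsup E_j$ has zero $\lambda$-dimensional Hausdorff measure. As $X_0$ and $i$ are arbitrary,
$$\dim_HS_\gamma^c\leq\dim G-\max\{c_1,c_2\}=\dim G-c(\theta).\qedhere$$
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Take any $\sigma\in\Sigma$ and $\gamma/\beta<\theta<1$, and let $F_t$ be given by Theorem \ref{dens}. If $x\in\supp F_j$ for infinitely many $j\in\mathbb N$, then along these $j$
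$$e^{\gamma j}\eta(a_jx)\ll e^{(\gamma-\beta\theta)j}\to0,$$
so $x\notin S_\gamma$. Lemma \ref{energy} gives $\dim_H(S_\gamma^c\cap U)\geq\dim G-c(\theta)$. Now let $\theta$ decrease to $\gamma/\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cusps}]
Let $\gamma=\gamma_i$ be the smallest of the exponents. Then $S^c_{\gamma_1,\dots,\gamma_r}\subset S_\gamma^c$, which gives the upper bound. For the lower bound, repeat the preceding proof with the element $\sigma$ that represents the $i$-th cusp. By property 1 in Theorem \ref{dens}, we have $a_jx\in Y_i$ whenever $j$ is large and $x\in\supp F_j$. Hence $\limsup\supp F_j\subset S^c_{\gamma_1,\dots,\gamma_r}$, and we conclude as before.
\end{proof}

\end{document}
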